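# Orthogonal Range Skyline Counting in Three and Higher Dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

A range skyline counting query specifies an axis-aligned box and asks how many of the $n$ input points inside it are dominated by no other point inside it. The planar case has an optimal solution (SWAT 2014). For $d\ge3$ dimensions, to our knowledge, no structure of near-linear size was known to answer queries in $O(n^{1-\epsilon})$ time. With $k=\lfloor d/2\rfloor$ and any constant $\epsilon>0$, we obtain:

- for $d=3$, $O(n\lg^7n)$ words of space and $O(\lg^7n)$ query time;
- for $d=3$, $O(n)$ words and $O(n^\epsilon)$ query time;
- for $d\ge4$, $\tilde O(n^{k+1}/T)$ words and $\tilde O(T)$ query time, for any $T\in[1,n]$.

We also prove that three is the last easy dimension. In the semigroup model, for every $d\ge4$, space $O(n^{k-\epsilon})$ does not allow even $O(n^{1-\epsilon})$ query time. For odd $d\ge5$, our entire tradeoff is optimal in that model up to factors $n^\epsilon$. The same lower bounds hold for the preprocessing time of combinatorial structures under the combinatorial clique hypothesis.

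## 1 Introduction

A point *dominates* a different point if it is at least as large in every coordinate. The *skyline* of a set consists of its undominated points. Skylines are classical objects in computational geometry [17], and database systems use them to shortlist records that are judged by several criteria [4]. In *orthogonal range skyline counting*, a set $P$ of $n$ points in $\mathbb R^d$ is given in advance. A query is an axis-aligned box $Q$, and the answer is the size of $\mathrm{Sky}(Q)$, the skyline of $P\cap Q$. In database terms, this is the size of the result of a constrained skyline query [20].

The problem shares its main difficulty with colored range counting. Whether a point contributes depends on the other points in the range, so the answers for subranges cannot be added. In the plane, the effect on a vertical slab of all points to its right is described by one number, their largest $y$-coordinate. In three dimensions this number becomes a staircase, which depends on the query and can have linearly many steps.

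Throughout, $d$ is a constant, $k=\lfloor d/2\rfloor$, and $\tilde O$ hides polylogarithmic factors.

**Previous Work.** Planar range skyline counting was studied by Kalavagattu et al. [15] and Das et al. [10]. Brodal and Larsen [5] achieved $O(n)$ words and $O(\lg n/\lg\lg n)$ query time, and proved this time optimal for near-linear space.

For $d\ge3$ we know of two ways to obtain a counting structure from the literature. The first is to list the skyline, which Rahul and Janardan [21] do in near-linear space and polylogarithmic time per point. The skyline may, however, contain all $n$ points. The second is to treat each point $p$ as a color and store the region of upper query corners for which $p$ is dominated. The decomposition of Kaplan et al. [16] then gives polylogarithmic query time with $\tilde O(n^{k+1})$ space, which is quadratic for $d=3$.

Bannister et al. [2] studied skylines within a one-dimensional time window. Chan [6] studied the size of the skyline of an entire point set under updates, and Dallant and Iacono [9] and Jin and Xu [14] gave conditional polynomial lower bounds for that problem starting at $d=3$.

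**Table 1.** Structures for orthogonal range skyline counting. Here $T\in[1,n]$.

| Source | Dimension | Query Time | Space in Words |
|---|---|---|---|
| [5] | $2$ | $O(\lg n/\lg\lg n)$ | $O(n)$ |
| via [21] | $\ge3$ | $\tilde O(n)$ | $\tilde O(n)$ |
| via [16] | $\ge3$ | $\tilde O(1)$ | $\tilde O(n^{k+1})$ |
| Thm. 6 | $\ge3$ | $\tilde O(T)$ | $\tilde O(n^{k+1}/T)$ |
| Thm. 8 | $3$ | $O(\lg^7n)$ | $O(n\lg^7n)$ |
| Thm. 9 | $3$ | $O(n^\epsilon)$ | $O(n)$ |

**Our Results.** Our structures, listed in Table 1, are deterministic and work on the word RAM. We complement them by showing that the following combinations are impossible:

- for $d\ge4$, space $O(n^{k-\epsilon})$ and query time $O(n^{1-\epsilon})$;
- for odd $d\ge5$ and $0<\epsilon<\tau\le1$, space $O(n^{k+1-\tau-\epsilon})$ and query time $O(n^{\tau-\epsilon})$.

These bounds are unconditional in the semigroup model (Theorem 12), in which our upper bounds also hold up to polylogarithmic factors. In that model, therefore, polynomially sublinear query time becomes possible at space exponent exactly $\lfloor d/2\rfloor$, in every dimension $d\ge2$. With near-linear space, the query time jumps from polylogarithmic at $d=3$ to almost linear at $d=4$. With preprocessing time in place of space, the same bounds hold for combinatorial structures under the combinatorial clique hypothesis (Theorem 14).

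Two questions remain open. For even $d\ge4$ we determine the threshold $n^k$, but not the optimal tradeoff beyond it. Also, the tight bounds do not cover algebraic methods, such as those that recently refuted the 3SUM and APSP hypotheses [1].

Our starting point is an idea that Gao and He [12] introduced for planar colored range counting, refining a scheme of Kaplan et al. [16]. They express the objects relevant to a query as a few *prefixes* of sorted lists, and split each prefix into full blocks and a short tail. Intersection sizes are tabulated for the block-aligned prefixes, and the tails are checked by emptiness queries.

We apply this split to the dominators of each input point, and exchange the roles of the two parts: the tails are tabulated, and the blocks are checked by emptiness queries. In three dimensions, we arrange that only three lists matter for each group of points. The intersection sizes for *all* triples of their prefixes then fit in near-linear space.

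## 2 Preliminaries

This section fixes our conventions and collects the tools that we need.

**Notation.** The $i$-th coordinate of $p$ is $p_i$. We write $p\le q$ or $p<q$ if the inequality holds in every coordinate. The lower and upper corners of $Q$ are $a$ and $b$.

For the upper bounds, we replace each coordinate by its rank, breaking ties by the lexicographic order of the points. Then $P\subseteq[1,n]^d$, no two points share a coordinate, and $q$ dominated $p$ originally if and only if $p<q$ now. Queries are converted by binary search. Note that if $p\in Q$ and $p<q$, then $q\in Q$ if and only if $q\le b$.

**The Semigroup Model.** We use the standard abstraction of structures that add precomputed sums without subtracting [8, 11]. A *scheme* of size $S$ is a family of $S$ subsets of $P$. It has *query cost* $T$ if every $\mathrm{Sky}(Q)$ is the union of at most $T$ of them. The unions in our upper bounds are disjoint, while our lower bound allows overlaps.

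**Range Trees.** We use the following standard bounds.

**Lemma 1** ([3, 7])**.** *Orthogonal range counting over a multiset of $r$ points in a constant dimension $e\ge2$ can be supported with*

*a) $O(r\lg^{e-2}r)$ words, $O(\lg^{e-1}r)$ query time and $O(r\lg^{e-1}r)$ preprocessing time; or*

*b) $O(r)$ words and $O(r^\delta)$ query time, for any constant $\delta>0$.*

*Moreover, an ordinary range tree defines $\tilde O(r)$ subsets such that the points in any box form a disjoint union of $\tilde O(1)$ of them.*

Build a range tree on the first $d-1$ coordinates of $P$. At each node of its last layer, sort the points by decreasing $d$-th coordinate. Following [12], we call these sequences *bottom lists*. Querying the tree with the orthant above a point gives:

**Lemma 2.** *The bottom lists have total length $O(n\lg^{d-1}n)$. The points that dominate any $p\in P$ form a disjoint union of $O(\lg^{d-1}n)$ prefixes of bottom lists, which can be located in $\tilde O(1)$ time.*

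**Partitioning the Complement of a Union of Orthants.** Let $A$ be a finite point set. Call $v\in(\mathbb R\cup\{+\infty\})^d$ *empty* if no $q\in A$ satisfies $q<v$. Call it *maximal* if it is empty and increasing any finite coordinate destroys this property. These are the apexes of the maximal empty orthants of Kaplan et al.

**Lemma 3** ([16])**.** *If $A$ consists of $r\ge1$ points in $\mathbb R^d$, no two sharing a coordinate, then there are $O(r^k)$ maximal apexes, and they can be listed in $\tilde O(r^k)$ time.*

Kaplan et al. use these apexes to partition a union of orthants. We need the analogous partition of its complement.

**Lemma 4.** *Given a set $A$ of $r$ points in $\mathbb Z^d$, the set of $t\in\mathbb Z^d$ such that no $q\in A$ satisfies $q\le t$ can be partitioned into $O(r^k+1)$ boxes in $\tilde O(r^k+1)$ time. By symmetry, the same holds with $\ge$ in place of $\le$.*

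*Proof.* Assume $r\ge1$, and subtract $j/(r+1)$ from every coordinate of the $j$-th point of $A$. The coordinates are now distinct and not integers, and we must partition the empty integer points.

Let $v$ be maximal. For each finite $v_i$ there is a unique $q^i\in A$ with $q^i_i=v_i$ and $q^i_l<v_l$ for all $l\ne i$. Define
$$B_v=\{t:\ t<v,\text{ and } t_l>q^i_l \text{ whenever } i<l \text{ and } v_i \text{ is finite}\}.$$

Given an empty integer point $t$, raise its first coordinate as far as emptiness permits, then its second, and so on. A point that stops one coordinate continues to block it afterwards, so the result $v$ is maximal. The point that stops coordinate $i$ is $q^i$, and it lies below $t$ in all later coordinates. Thus $t\in B_v$.

Conversely, every $t\in B_v$ is empty, and the process takes it to $v$. Indeed, once the first $i-1$ coordinates agree with $v$, coordinate $i$ can be raised to $v_i$ because $v$ is empty. If $v_i$ is finite, $q^i$ stops it there. The boxes $B_v$ therefore form a partition, and Lemma 3 gives the bounds. ∎

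## 3 A Tradeoff from Blocked Prefixes

Section 3.1 splits the test for membership in the skyline into two tests. Section 3.2 counts the points that pass both.

### 3.1 Outline of the Data Structure

Let $X\in[1,n]$ be an integer. Starting from its front, cut each bottom list into blocks of $X$ points, with possibly one shorter block at the end. There are $\tilde O(n/X)$ *full* blocks, that is, blocks of exactly $X$ points. For a full block $F$, let $\mathrm{low}(F)$ be the coordinatewise minimum of its points.

Each prefix that Lemma 2 assigns to a point $p$ consists of full blocks followed by a tail of fewer than $X$ points. Let $R(p)$ be the union of these tails, so that $|R(p)|=\tilde O(X)$. We store:

- for each full block $F$, the point $\mathrm{low}(F)$ and a range counting structure over $F$, to be used for emptiness queries;
- for each $p\in P$, a partition $\mathcal B(p)$ of $\{t\in[1,n]^d:\text{no } q\in R(p)\text{ has } q\le t\}$ into $\tilde O(X^k)$ boxes, obtained from Lemma 4;
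- one range counting structure $W$ over all pairs $(p,B)$ with $B\in\mathcal B(p)$, where a pair is represented by the $3d$ coordinates of $p$ and of the two corners of $B$.

With Lemma 1a, the space and the preprocessing time are $\tilde O(nX^k)$. Given $Q$, call a full block *active* if it contains a point $q\le b$.

**Lemma 5.** *A point $p\in P\cap Q$ belongs to $\mathrm{Sky}(Q)$ if and only if (i) no active block $F$ has $p<\mathrm{low}(F)$, and (ii) $b$ lies in a box of $\mathcal B(p)$.*

*Proof.* If (i) fails for $F$, then every point of $F$ dominates $p$, and one of them is at most $b$. If (ii) fails, then $R(p)$ contains such a point. In both cases $p$ is dominated within $Q$.

Conversely, suppose that $p<q\le b$ for some $q\in P$. Then $q$ lies in one of the prefixes of $p$. If it lies in the tail, (ii) fails. Otherwise it lies in a full block $F$ contained in that prefix. This block is active and all its points dominate $p$, so (i) fails. ∎

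### 3.2 Counting the Points That Pass Both Tests

We first find the active blocks with $\tilde O(n/X)$ emptiness queries. Condition (i) says that $p$ avoids one orthant for each of them. As in algorithms for dynamic skyline counting [6, 14], we cut the region outside these orthants into boxes. Specifically, Lemma 4, applied to the points $\mathrm{low}(F)-(1,\dots,1)$ for active $F$, gives $\tilde O((n/X)^k)$ disjoint boxes whose integer points are exactly those satisfying (i).

For each such box $\Gamma$, one query to $W$ counts the pairs $(p,B)$ with $p\in\Gamma\cap Q$ and $b\in B$. A point $p$ lies in at most one $\Gamma$, and $b$ lies in at most one box of $\mathcal B(p)$. By Lemma 5, the counts therefore sum to $|\mathrm{Sky}(Q)|$.

If $W$ is an ordinary range tree, the same queries express $\mathrm{Sky}(Q)$ as a disjoint union of precomputed sets. Setting $X=\lceil n/T^{1/k}\rceil$ yields:

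**Theorem 6.** *For $n$ points in $\mathbb R^d$ and any $T\in[1,n]$, range skyline counting queries can be answered in $\tilde O(T)$ time with $\tilde O(n^{k+1}/T)$ space and preprocessing time. There is also a scheme of size $\tilde O(n^{k+1}/T)$ and query cost $\tilde O(T)$.*

## 4 Two Better Solutions in Three Dimensions

For $d=3$, the product of space and time in Theorem 6 is quadratic. We now choose lists that are shared by a whole group of points, which removes the need for blocks.

### 4.1 Achieving Polylogarithmic Query Time

Build a balanced binary tree over $[1,n]$, and call the intervals of its nodes *canonical*. A *cell* is a product of three canonical intervals. Each point lies in $O(\lg^3n)$ cells. Splitting each side of $Q$ into canonical intervals partitions $Q$ into a grid of $O(\lg^3n)$ cells.

Let $C$ be a cell with upper corner $c$. For $i\in\{1,2,3\}$, let $L_i(C)$ list the points $q\in P$ that have $q_i>c_i$ and lie within the sides of $C$ in the other two coordinates, sorted by increasing $q_i$. This list is not stored. If $C\subseteq Q$, then $Q$ selects the prefix of $L_i(C)$ with $q_i\le b_i$. We define two quantities:

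- For $p\in P\cap C$, $f_i(C,p)$ is the $i$-th coordinate of the first point of $L_i(C)$ that dominates $p$, or $n+1$ if there is none.
- For $Q\supseteq C$, $r_i(C,Q)$ is the largest $q_i$ over the points $q\in P\cap Q$ with $q_l>c_l$ for both $l\ne i$, or $0$ if there is none.

The first does not depend on $Q$, and the second does not depend on $p$.

**Lemma 7.** *Let $C\subseteq Q$ and $p\in P\cap C$. Then $p\in\mathrm{Sky}(Q)$ if and only if $p\in\mathrm{Sky}(C)$ and*
$$f_i(C,p)>b_i\quad\text{and}\quad p_i>r_i(C,Q)\qquad\text{for } i=1,2,3.$$

*Proof.* Each coordinate of a dominator $q$ of $p$ either lies in the corresponding side of $C$ or exceeds that of $c$. We classify the dominators by the number of coordinates in which they exceed $c$.

If this number is zero, then $q\in C$. No such dominator exists exactly when $p\in\mathrm{Sky}(C)$.

If $q$ exceeds $c$ only in coordinate $i$, then $q\in L_i(C)$. No such dominator lies in $Q$ exactly when $f_i(C,p)>b_i$.

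Otherwise there is an $i$ with $q_l>c_l$ for both $l\ne i$. A point with this property dominates $p$ if and only if $q_i>p_i$. No such dominator lies in $Q$ exactly when $p_i>r_i(C,Q)$. ∎

For each nonempty cell $C$, we apply Lemma 1a to the six-dimensional points
$$\bigl(p_1,\,p_2,\,p_3,\,f_1(C,p),\,f_2(C,p),\,f_3(C,p)\bigr),\qquad p\in\mathrm{Sky}(C).$$
This structure plays the role of the intersection table of [12]. For any three prefixes, its last three coordinates determine the points that survive all of them. By Lemma 7, one query gives $|\mathrm{Sky}(Q)\cap C|$ in $O(\lg^5n)$ time, once the values $r_i(C,Q)$ are known.

We also keep the nonempty cells in a search tree, and apply Lemma 1a to $P$ itself. Each $f_i$ or $r_i$ is an extreme coordinate of the points in a box, so binary search with counting queries finds it in $O(\lg^3n)$ time. Membership in $\mathrm{Sky}(C)$ takes one counting query. Since the cells contain $O(n\lg^3n)$ points in total, the space is $O(n\lg^7n)$ and the preprocessing time is $O(n\lg^8n)$.

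To answer a query, we identify the nonempty cells of its grid in $O(\lg^4n)$ time. Number the canonical intervals of each side in increasing order. Put two cells on the same *diagonal* if their index triples differ by a multiple of $(1,1,1)$. On a diagonal, each point of a later cell dominates each point of an earlier one, so only the last nonempty cell can contribute. There are $O(\lg^2n)$ diagonals, and each costs $O(\lg^5n)$ time. We have shown:

**Theorem 8.** *For $n$ points in $\mathbb R^3$, range skyline counting queries can be answered in $O(\lg^7n)$ time with $O(n\lg^7n)$ words and $O(n\lg^8n)$ preprocessing time.*

With ordinary range trees in the cells, we also obtain a scheme of size $\tilde O(n)$ and query cost $\tilde O(1)$.

### 4.2 Achieving $O(n)$ Space

Lemma 7 does not depend on the degree of the tree. Give the tree degree $\lceil n^\delta\rceil$ for a constant $\delta>0$, so that its height is constant. Each point now lies in $O(1)$ cells, and a query splits into $O(n^{3\delta})$ cells.

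Using Lemma 1b for all counting structures, the total space is $O(n)$, and each cell is handled in $O(n^\delta\lg n)$ time. Taking $\delta=\epsilon/5$ gives:

**Theorem 9.** *For $n$ points in $\mathbb R^3$ and any constant $\epsilon>0$, range skyline counting queries can be answered in $O(n^\epsilon)$ time with $O(n)$ words.*

## 5 Lower Bounds in Four and Higher Dimensions

In four dimensions, a dominator can exceed a cell in two coordinates and lie within it in the other two. Its effect is then captured neither by one number per point nor by one number per query. Our hard instances are built from such dominators.

Fix $d\ge4$ and constants $0<\epsilon<\tau\le1$, **with $\tau=1$ if $d$ is even**. Define the constants
$$g=\lceil2/\epsilon\rceil,\qquad u=kg,\qquad m=\lceil u/\tau\rceil,\qquad K=(k+1)m-u.$$
Thus $m\ge u\ge2g$, and $m=u$ for even $d$. For a growing integer $N$, our instances have $n=O(N^{m+1})$ points. Since $u\le\tau m$, $\tau(m+1)\le u+2$ and $\epsilon(m+1)\ge2k\ge k+2$, we have
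$$n^{\tau-\epsilon}=O(N^{u-1})\qquad\text{and}\qquad n^{k+1-\tau-\epsilon}=O(N^{K-1}).\tag{1}$$

### 5.1 Encoding Constraints as Points

We read each coordinate as a string of digits, and order the digits so that the pairs we need occur in short prefixes. This device comes from Künnemann's lower bound for Klee's measure problem [18] and the prefix covering designs of Gorbachev and Künnemann [13]. Testing equality with two opposite coordinates is standard; see, for example, [14].

Digits take values in $\{0,\dots,N-1\}$, and the index $\ell$ ranges over the residues modulo $k$. There are $u$ *point digits* $x(\ell,i)$ with $1\le i\le g$, and $km$ *query digits* $y(\ell,t)$ with $1\le t\le m$. We arrange them in the words
$$\alpha_\ell=x(\ell,1)\cdots x(\ell,g)\;x(\ell-1,g)\cdots x(\ell-1,1),\qquad \beta_\ell=y(\ell,1)\cdots y(\ell,m).$$
So $x(\ell,i)$ has position $i$ in $\alpha_\ell$ and position $2g+1-i$ in $\alpha_{\ell+1}$.

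A point digit $x$ is *linked* to $y(\ell',t)$ if $x$ has position $s$ in some word $\alpha_\ell$ with
$$\ell\ne\ell'\qquad\text{and}\qquad s+t\le m+1.$$

Suppose that each linked pair $(x,y)$ comes with a relation $E_{x,y}\subseteq\{0,\dots,N-1\}^2$. An assignment $\varphi$ to the point digits and an assignment $\psi$ to the query digits are *compatible* if $(\varphi(x),\psi(y))\in E_{x,y}$ for every linked pair. Finally, let $D=N^{m-u}$, and call $z\in\{0,\dots,D-1\}$ a *layer*. For even $d$ there is only one layer.

**Lemma 10.** *In $O(N^{m+1})$ time one can construct a candidate point $p(\varphi,z)$ for each $\varphi$ and $z$, and a set $G$ of $O(N^{m+1})$ guard points. There are boxes $Q(\psi,z)$, each computable in constant time, such that the following holds whenever $P$ consists of $G$ and some of the candidates.*

*a) No candidate dominates a point of $P$.*

*b) A candidate $p(\varphi,z')\in P$ lies in $\mathrm{Sky}(Q(\psi,z))$ if and only if $z'\ge z$ and $\varphi$ is compatible with $\psi$.*

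*Proof.* Let $M=N^m$. Let $A_\ell(\varphi)$ and $B_\ell(\psi)$ be the numbers that $\alpha_\ell$ and $\beta_\ell$ spell in base $N$, most significant digit first. Both are smaller than $M$. Group the coordinates into $k$ pairs, leaving one spare coordinate if $d$ is odd.

The candidate $p(\varphi,z)$ equals $(A_\ell(\varphi)-z/D,\,-A_\ell(\varphi))$ in pair $\ell$, and $z$ in the spare coordinate. The box $Q(\psi,z)$ equals
$$[-M,\,3M+B_\ell(\psi)]\times[-M,\,3M-B_\ell(\psi)]$$
in pair $\ell$, and $[z,M]$ in the spare coordinate. It contains $p(\varphi,z')$ exactly when $z'\ge z$.

For each linked pair $x$ and $y=y(\ell',t)$, fix $\ell$ and $s$ as in the definition. Consider each assignment to the first $s$ digits of $\alpha_\ell$ and the first $t$ digits of $\beta_{\ell'}$ that violates $E_{x,y}$. There are at most $N^{m+1}$ of them. The values of $A_\ell$ and of $B_{\ell'}$ that begin with the assigned digits form integer intervals $[A^-,A^+]$ and $[B^-,B^+]$. Create a guard that equals

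- $(A^+,-A^-)$ in pair $\ell$,
- $(3M+B^-,\,3M-B^+)$ in pair $\ell'$, and
- $M$ in all other coordinates.

For a), suppose that $p(\varphi,z)\ge p(\varphi',z')$. As $|z-z'|<D$, each pair forces $A_\ell(\varphi)=A_\ell(\varphi')$ and $z\le z'$. The spare coordinate, or $D=1$, then gives $z=z'$, so the two candidates coincide. Also, all coordinates of a candidate are below $M$, while each guard has a coordinate above $2M$.

For b), the guard above dominates $p(\varphi,z')$ exactly when $A^-\le A_\ell(\varphi)\le A^+$. It lies in $Q(\psi,z)$ exactly when $B^-\le B_{\ell'}(\psi)\le B^+$. Hence some guard does both if and only if $\varphi$ and $\psi$ violate some relation. Together with a), this proves b). ∎

### 5.2 Bounding the Space in the Semigroup Model

We show that a stored set with many candidates is useful to few queries, following the usual pattern of such proofs [8, 11]. For a set $Z$ of point digits, let $\mathrm{free}(Z)$ be the number of query digits linked to no member of $Z$.

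**Lemma 11.** *If $Z\ne\emptyset$, then $|Z|+\mathrm{free}(Z)\le u$.*

*Proof.* If a member of $Z$ has position $s$ in $\alpha_\ell$, then each $\beta_{\ell'}$ with $\ell'\ne\ell$ has at most $s-1$ free digits. Choose $x(\ell,i)\in Z$ with $i$ minimum. The words other than $\beta_\ell$ have at most $(k-1)(i-1)$ free digits in total.

Suppose first that all members of $Z$ have the form $x(\ell,\cdot)$, and let $i'$ be their largest second index. Then $|Z|\le i'-i+1$. The position of $x(\ell,i')$ in $\alpha_{\ell+1}$ shows that $\beta_\ell$ has at most $2g-i'$ free digits. The three bounds add up to $2g+(k-2)(i-1)\le kg$.

Otherwise, let $i'\ge i$ be the smallest second index of a member $x(\ell',i')$ with $\ell'\ne\ell$. Then $\beta_\ell$ has at most $i'-1$ free digits, and $|Z|\le(g-i+1)+(k-1)(g-i'+1)$. The three bounds add up to $kg-(k-2)(i'-i)\le kg$. ∎

**Theorem 12.** *Let $d\ge4$ and $0<\epsilon<\tau\le1$, with $\tau=1$ if $d$ is even. It is not possible to give every set of $n$ points in $\mathbb R^d$ a scheme of size $O(n^{k+1-\tau-\epsilon})$ and query cost $O(n^{\tau-\epsilon})$.*

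*Proof.* Let $c$ be the number of linked pairs, a constant, and let $w=\lceil3\lg N\rceil$. Choose each relation by including every pair of values independently with probability $1/2$.

The expected fraction of compatible pairs $(\varphi,\psi)$ is $2^{-c}$. Hence this fraction is at least $\gamma=2^{-c-1}$ with probability at least $\gamma$. The probability that some relation contains the product of two $w$-element sets is at most $cN^{2w}2^{-w^2}=o(1)$. For large $N$, we can therefore fix relations with compatible fraction at least $\gamma$ and with no such product.

Let $P$ contain $G$ and all candidates, and consider a scheme of size $S$ and query cost $T$. There are $N^{km}D=N^K$ queries $Q(\psi,z)$, and at least $\gamma N^{u+K}$ triples $(\varphi,\psi,z)$ with $\varphi$ compatible with $\psi$. By Lemma 10b, each triple can be charged to a stored set that is used for $Q(\psi,z)$ and contains $p(\varphi,z)$.

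Consider a charged set $\Sigma$. If it is used for $Q(\psi,z)$, it has no candidate in a layer below $z$. All its charges therefore have the same $z$, namely the lowest layer among its candidates. Let $Z$ be the set of point digits that take at least $w$ values on the candidates of $\Sigma$ in this layer. There are at most $N^{|Z|}w^u$ such candidates.

Sets with $Z=\emptyset$ thus receive at most $Tw^u$ charges from each query.

Now let $Z\ne\emptyset$, and suppose that $\Sigma$ is used for $Q(\psi,z)$. If $y$ is linked to some $x\in Z$, then $E_{x,y}$ relates $\psi(y)$ to $w$ fixed values of $x$. This leaves fewer than $w$ choices for $\psi(y)$. So there are at most $N^{\mathrm{free}(Z)}w^{km}$ choices for $\psi$. By Lemma 11, $\Sigma$ receives at most $N^uw^{u+km}$ charges.

Adding the two kinds of charges gives
$$\gamma N^{u+K}\le\bigl(TN^K+SN^u\bigr)\,w^{u+km}.$$
Under the bounds in the theorem, (1) makes the right side $\tilde O(N^{u+K-1})$, a contradiction. ∎

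### 5.3 Bounding the Preprocessing Time

The *combinatorial clique hypothesis* states that, for every constant $K\ge3$ and every $\delta>0$, no combinatorial algorithm detects a $K$-clique in an $N$-vertex graph in $O(N^{K-\delta})$ time; see [14]. As usual, "combinatorial" informally excludes methods such as fast matrix multiplication.

To encode cliques, we must compare every point digit with every vertex chosen by the query. We therefore let some query digits carry the same vertex. For each $\ell'$ and each $1\le h\le g$, form the class
$$\{\,y(\ell',m-2g+h),\ \ y(\ell'+1,m+1-h)\,\}.$$
Each digit $y(\ell',t)$ with $t\le m-2g$ forms a class by itself. This partitions the query digits into $km-u$ classes.

**Lemma 13.** *Every point digit is linked to a member of every class.*

*Proof.* The digit $x(\ell,i)$ has position at most $2g$ in two different words. One of them is not $\alpha_{\ell'}$, so the digit is linked to every $y(\ell',t)$ with $t\le m-2g$. For the two-element class above there are three cases.

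- If $\ell\ne\ell'$, use $\alpha_\ell$ and the first member. The positions sum to $i+m-2g+h\le m$.
- If $\ell=\ell'$ and $i\le h$, use $\alpha_\ell$ and the second member. They sum to $i+m+1-h\le m+1$.
- If $\ell=\ell'$ and $i>h$, use $\alpha_{\ell+1}$ and the first member. They sum to $m+1-i+h\le m$. ∎

**Theorem 14.** *Let $d$, $\tau$ and $\epsilon$ be as in Theorem 12. A range skyline counting structure in $\mathbb R^d$ with $O(n^{k+1-\tau-\epsilon})$ preprocessing time and $O(n^{\tau-\epsilon})$ query time would detect $K$-cliques in $O(N^{K-1})$ time. Under the combinatorial clique hypothesis, no such structure is combinatorial.*

*Proof.* Given a simple graph on $\{0,\dots,N-1\}$, let every $E_{x,y}$ be its adjacency relation. Read a layer $z$ in base $N$ as a sequence of $m-u$ vertices. Let $P$ contain $G$ and those candidates $p(\varphi,z)$ for which the $m$ vertices given by $\varphi$ and $z$ form a clique. Build one structure for $P$ and one for $G$.

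By Lemma 10a, the same guards lie on the skyline in both sets. The difference between the two answers to $Q(\psi,z)$ is therefore the number $\sigma(\psi,z)$ of candidates on the skyline. Set $\sigma(\psi,D)=0$. By Lemma 10b, $\sigma(\psi,z)-\sigma(\psi,z+1)$ counts the candidates $p(\varphi,z)\in P$ with $\varphi$ compatible with $\psi$.

Compute this number for every pair $(\psi,z)$ such that $\psi$ is constant on each class and the $K-u$ vertices given by the classes and by $z$ form a clique. By Lemma 13, compatibility then means that every vertex of $\varphi$ is adjacent to every vertex of $\psi$. One of the numbers is thus positive if and only if the graph contains a $K$-clique.

We make $O(N^{K-u})$ queries. Since $m+1\le K-1$, the bounds (1) show that the construction, the preprocessing and the queries take $O(N^{K-1})$ time in total. ∎

The reduction also gives evidence against extending Theorem 8 by algebraic means. For $d=4$ it uses $O(N^{K/2+1})$ points and $O(N^{K/2})$ queries. Near-linear preprocessing with polylogarithmic queries would thus detect $K$-cliques in $\tilde O(N^{K/2+1})$ time, for arbitrarily large constants $K$. The algorithm based on matrix multiplication [19] takes at least $N^{2K/3}$ time, even if matrices can be multiplied in quadratic time.
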